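\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\bn}{\mathbf n}

\begin{document}

\title[Lattice splitting for the Dirac equation]{Super-resolution of explicit lattice splitting methods for the Dirac equation in the Pauli regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit lattice methods of arbitrary order for the linear and nonlinear Dirac equation whose accuracy and cost are uniform in the speed of light $1/\eps$. The equation is taken in the Pauli regime, where the magnetic potential has strength $1/\eps$ and survives the nonrelativistic limit, and space may be curved. A time step consists of a fixed number of nearest-neighbour shifts and pointwise unitary factors. The methods conserve charge and are gauge covariant, both exactly. For every $p$, the fully discrete error is $O(\tau^p)$ with time step $\tau=h^2$, uniformly in $0<\eps\le1$ and with no non-resonance condition. We also prove two lower bounds. For $H^m$ data, every local method needs $\gtrsim\delta^{-1/m}\min\{\delta^{-1/m},\eps^{-1}\}$ sweeps to reach accuracy $\delta$; for the linear equation the new methods attain this up to an arbitrarily small power of $\delta$. In the Pauli regime, every splitting into the free Dirac flow and the potential flow needs $\gtrsim1/\eps$ stages, whatever its coefficients.
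\end{abstract}

\maketitle

\section{Introduction}

Splitting methods, which go back to Trotter \cite{Trotter} and Strang \cite{Strang}, replace an evolution by a product of simpler flows. They inherit unitarity from their factors and are widely used in quantum dynamics \cite{BCM}. For oscillatory problems their step size is normally tied to the shortest period of the solution. Bao, Cai and Yin \cite{BCY} found an exception, which they called \emph{super-resolution}: for the Dirac equation without magnetic potential, the Lie--Trotter and Strang splittings converge uniformly in the speed of light. We show that super-resolution can be achieved to any order in a magnetic field that survives the nonrelativistic limit, on curved space, and with strictly local operations.

Let $d\in\{1,2,3\}$ and $0<\eps\le1$. For $\Psi(t,x)\in\mathbb C^4$, $x\in\R^d$, we consider
\begin{equation}\label{dirac}
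i\p_t\Psi=\frac1{\eps^2}\beta\Psi+\frac1\eps\D(t)\Psi+\big(V+W\beta+F(\Psi)\big)\Psi,\qquad \Psi(0)=\Psi_0,
\end{equation}
where
\begin{equation}\label{D}
\D(t)=\frac12\sum_{\mu=1}^3\sum_{j=1}^d\alpha_\mu\big(E_{\mu j}P_j+P_jE_{\mu j}\big)+M,\qquad P_j=-i\p_j-A_j,
\end{equation}
and $F(\Psi)=\lambda_1(\Psi^*\beta\Psi)\beta+\lambda_2|\Psi|^2I_4$ with $\lambda_1,\lambda_2\in\R$. The Dirac matrices $\alpha_1,\alpha_2,\alpha_3$ and $\beta={\rm diag}(1,1,-1,-1)$ are Hermitian, square to $I_4$ and anticommute pairwise. The real functions $V$, $W$, $A_j$ of $(t,x)$ are the electric, scalar and magnetic potentials. The real matrix $E(t,x)$ is a frame, and $M(t,x)$ is a Hermitian matrix that anticommutes with $\beta$. The Dirac operator of a static spatial metric, acting on half-densities, has the form \eqref{D}; there $M$ comes from the spin connection. \emph{Flat space} means $E_{\mu j}=\delta_{\mu j}$ and $M=0$.

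The solution oscillates in time with period $O(\eps^2)$. As $\eps\to0$, its slow dynamics is governed by $\frac12\beta\D^2$, which in flat space is the Pauli operator on the upper components \cite{BMP,Thaller}. We therefore call \eqref{dirac} with $A=O(1)$ the \emph{Pauli regime}. The scaling used in the numerical literature is the special case in which space is flat, $W=0$, and $A$ is replaced by $\eps A$:
\begin{equation}\label{weak}
i\p_t\Psi=\frac1{\eps^2}\mathcal T^\eps\Psi+\Big(V-\sum_jA_j\alpha_j+F(\Psi)\Big)\Psi,\qquad \mathcal T^\eps=\beta-i\eps\sum_j\alpha_j\p_j .
\end{equation}
In \eqref{weak} the magnetic field disappears from the leading-order limit.

Much is known about \eqref{weak}. The error bounds of \cite{BCJT2} call for $\tau=O(\eps^3)$ for finite difference methods, and for $\tau=O(\eps^2)$ for exponential integrators and splitting. If $A=0$, the Lie--Trotter and Strang splittings have uniform order $1/2$, which improves to $1$ and $3/2$ for non-resonant steps; see \cite{BCY}, and \cite{BCY2} for the nonlinear case. A sixth-order splitting shows super-resolution numerically, again for $A=0$ \cite{GHY}. Uniform accuracy with $A\ne0$ is provided by multiscale integrators \cite{BCJT}, two-scale methods \cite{LMZ} and, to arbitrary order, nested Picard integrators \cite{CW}. All these uniformly accurate methods treat the potentials as an $O(1)$ perturbation of a constant-coefficient operator, and they use Fourier discretizations. We know of no uniformly accurate method of any order for the Pauli regime or for a variable metric, and of no explicit local one even for \eqref{weak}. For curved space at fixed $\eps$, see \cite{AFLM}.

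Explicit local unitary schemes are known as quantum lattice Boltzmann methods or quantum walks \cite{SB,Meyer}. They can be made gauge covariant by link phases \cite{CGWW}, and position-dependent matrices can encode a metric \cite{AF,DA}. The usual walks take $\tau=\eps h$, so their cost grows with the speed of light, and the convergence theorems of \cite{ANF,MS} give first order at fixed $\eps$. Walks with $\tau\sim h^2$ are known for the Schr\"odinger equation itself \cite{BT}. Walks of higher order were suggested in \cite[\S3.2.4]{Far} and \cite{MS}, and the question of incorporating the limit $\eps\to0$ was raised in \cite{DA}.

We prove the following.
\begin{enumerate}
\item For every order there is an explicit, local, charge-conserving and gauge-covariant method for \eqref{dirac} whose error is uniform in $\eps$ (Theorems \ref{main} and \ref{reg}).
\item For the linear equation, the cost of these methods has the optimal exponent among all local methods, for all $\eps$ at once (Theorem \ref{cost}).
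\item No choice of coefficients makes the splitting of \cite{BCY} uniformly convergent in the Pauli regime (Theorem \ref{nogo}).
\end{enumerate}

The idea is as follows. Removing the mass term from \eqref{dirac} leaves a control system driven by a circle of radius $O(\eps)$, traversed at speed $1/\eps$. The length of this path is unbounded as $\eps\to0$, but its iterated integrals stay bounded. It is the standard pure-area example from the theory of oscillatory controls and rough paths \cite{SL,Lyons,FV}. A sequence of lattice shifts is the same control system driven by a polygon with sides of length $h$. We choose the polygon so that its iterated integrals equal those of the circle up to a given level. The description of splittings by piecewise linear paths is used in \cite{FRS,BLM}, and our construction of the polygon adapts Chow's commutator argument \cite{Chow} to sides of fixed length. The new points are the realization of \eqref{dirac} in this form on a lattice, and the estimates uniform in $\eps$.

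Section 2 defines the methods and states the results, which are proved in Sections 3 and 4. Section 5 gives a seven-stage method in closed form, and Section 6 concludes. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\eps$, $h$, $\tau$ and the step number. On the lattice $h\mathbb Z^d$, $0<h\le1$, we use the norm $\|u\|_h^2=h^d\sum_x|u(x)|^2$. The Sobolev inequality on each cell, rescaled, gives
\begin{equation}\label{sample}
\|u\|_h\lesssim\|u\|_{L^2}+h^2\|u\|_{H^2}.
\end{equation}

\section{Lattice splitting methods and main results}

We make the following assumption on the coefficients.

\smallskip\noindent
$(A)$ The functions $E,A,M,V,W$ and all their derivatives are bounded on $\R\times\R^d$, uniformly in $\eps$. Moreover $|E_{\mu j}|\le1$, and $|E\xi|\ge c_0|\xi|$ for all $\xi\in\R^d$ and a fixed $c_0>0$.

\smallskip\noindent
The bound $|E_{\mu j}|\le1$ can always be arranged by rescaling $x$.

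\subsection{Lattice splitting methods}
Put $\phi_{\mu j}=\frac12\arccos(E_{\mu j}/2)$. For $U=e^{\pm i\phi_{\mu j}\beta}$ we have $\alpha_\mu U^*=U\alpha_\mu$, and $U$ commutes with its derivatives. Hence
\[
U\alpha_\mu P_jU^*=UP_jU\alpha_\mu=\tfrac12(U^2P_j+P_jU^2)\alpha_\mu .
\]
The sum of these operators over the two signs is $\frac12\alpha_\mu(E_{\mu j}P_j+P_jE_{\mu j})$. List these $6d$ operators, together with $M$, as $G_1,\dots,G_L$. In flat space one may simply take $G_j=\alpha_jP_j$ and $L=d$. In either case
\[
\D(t)=\sum_{l=1}^LG_l(t),\qquad G_l\beta=-\beta G_l .
\]
Let $\bn_j$ be the $j$th unit vector. At a frozen time $t$,
\begin{equation}\label{shift}
\big(e^{-ih\alpha_\mu P_j}u\big)(x)=\sum_{\sigma=\pm1}\frac{I_4+\sigma\alpha_\mu}2\,e^{\,i\int_0^{\sigma h}A_j(t,x-r\bn_j)\,dr}\,u(x-\sigma h\bn_j).
\end{equation}
So every $e^{-ihG_l(t)}$ is an explicit nearest-neighbour or pointwise operation on $h\mathbb Z^d$. The methods use two kinds of stage:
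\begin{align}
\mathcal S_l(t,c)&=\exp\big(-ihe^{ic\beta}G_l(t)\big)=e^{ic\beta/2}e^{-ihG_l(t)}e^{-ic\beta/2},\label{S}\\
\mathcal V(t,b)u&=\exp\Big(-i\int_t^{t+b}(V+W\beta)(s,x)\,ds-ibF(u)\Big)u .\label{V}
\end{align}
Formula \eqref{V} is the exact flow of $i\p_tu=(V+W\beta+F(u))u$, because this flow preserves the modulus of each component.

A method is specified by indices $l_1,\dots,l_J\in\{0,\dots,L\}$ and real numbers $c_1,\dots,c_J$ with $\sum_{l_k=0}c_k=1$. Let $t_n=n\tau$, and let $\Psi^0$ be the restriction of $\Psi_0$ to the lattice. Given $\Psi^n$, set $(s_0,u_0)=(t_n,\Psi^n)$ and
\begin{equation}\label{scheme}
\begin{gathered}
(s_k,u_k)=\begin{cases}\big(s_{k-1},\ \mathcal S_{l_k}(s_{k-1},c_k)u_{k-1}\big),&l_k\ge1,\\
\big(s_{k-1}+c_k\tau,\ \mathcal V(s_{k-1},c_k\tau)u_{k-1}\big),&l_k=0,\end{cases}\\
\Psi^{n+1}=e^{-i\tau\beta/\eps^2}u_J .
\end{gathered}
\end{equation}
No further spatial discretization is needed. Every stage preserves $\|\cdot\|_h$, so
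\[
\|\Psi^n\|_h=\|\Psi^0\|_h .
\]
Next, replace $(A,V,\Psi_0)$ by $(A+\nabla\chi,V-\p_t\chi,e^{i\chi(0)}\Psi_0)$ for a smooth real function $\chi(t,x)$. By \eqref{shift} and \eqref{V}, each $u_k$ is multiplied by $e^{i\chi(s_k)}$. Hence $\Psi^n$ is multiplied by $e^{i\chi(t_n)}$, which is exact gauge covariance.

Throughout, the time step satisfies
\begin{equation}\label{cfl}
\tfrac12h^2\le\tau\le h\max\{h,\eps\}.
\end{equation}
In particular, $\tau=h^2$ is allowed for every $\eps$.

The coefficients are determined by two paths, whose components are indexed by the alphabet $\mathcal A=\{0,1',1'',\dots,L',L''\}$. The first is $X:[0,1]\to\R^{\mathcal A}$,
\begin{equation}\label{X}
X^0(s)=s,\qquad X^{l'}(s)+iX^{l''}(s)=\kappa\int_0^se^{2i\omega r}dr,\qquad \omega=\frac\tau{\eps^2},\quad\kappa=\frac\tau{\eps h}.
\end{equation}
The second is a polygon $\hat X:[0,J]\to\R^{\mathcal A}$. On $(k-1,k)$ its velocity has the components $l_k'$ and $l_k''$ equal to $\cos c_k$ and $\sin c_k$ if $l_k\ge1$, and the component $0$ equal to $c_k$ if $l_k=0$. All its other components vanish there.

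For a path $Y$ and a word $w=a_1\dots a_k$ of length $|w|=k$, put
\[
S^w_{s,t}(Y)=\int_{s<r_1<\dots<r_k<t}\dot Y^{a_1}(r_1)\cdots\dot Y^{a_k}(r_k)\,dr,\qquad S^\emptyset_{s,t}=1 .
\]
We omit $s,t$ when they are the endpoints of the domain. The \emph{order conditions of level $N$} are
\begin{equation}\label{order}
S^w(\hat X)=S^w(X)\qquad\text{for all }|w|\le N .
\end{equation}
The condition for $w=0$ is $\sum_{l_k=0}c_k=1$. The conditions involve only $\omega$ and $\kappa$, and not the potentials, the frame, the nonlinearity or $n$.

\subsection{Uniform error bounds}
Fix $T>0$ and an integer $N$. We assume

\smallskip\noindent
$(B)$ $\Psi\in C([0,T];H^{N+4})$, with norm bounded uniformly in $\eps$.

\smallskip\noindent
Let $\mathbf e^n=\Psi(t_n)|_{h\mathbb Z^d}-\Psi^n$.

\begin{theorem}\label{main}
Let $N\ge3$. There are $J$ and $l_1,\dots,l_J$, depending only on $N$ and $L$, such that \eqref{order} has a solution for all $\eps,h,\tau$ satisfying \eqref{cfl}, with $|c_k|\le1$ whenever $l_k=0$. Under $(A)$ and $(B)$, there is $h_0>0$ independent of $\eps$ such that the resulting method \eqref{scheme} satisfies
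\[
\|\mathbf e^n\|_h\lesssim\frac{h^{N+1}}\tau\lesssim h^{N-1},\qquad 0\le n\le\frac T\tau,\quad h\le h_0,\quad 0<\eps\le1 .
\]
If $\lambda_1=\lambda_2=0$, one may take $h_0=1$. In particular, $N=2p+1$ and $\tau=h^2$ give the uniform bound $\|\mathbf e^n\|_h\lesssim\tau^p$.
\end{theorem}

Assumption $(B)$ holds for general smooth data, which need not be well prepared.

\begin{theorem}\label{reg}
Assume $(A)$, and let $\Psi_0\in H^m$ with an integer $m\ge2$. There is $T>0$, depending on $\|\Psi_0\|_{H^m}$ but not on $\eps$, such that \eqref{dirac} has a unique solution in $C([0,T];H^m)$, and $\|\Psi(t)\|_{H^m}\lesssim\|\Psi_0\|_{H^m}$ on $[0,T]$. If $\lambda_1=\lambda_2=0$, this holds for every $T$ and every integer $m\ge0$.
\end{theorem}

\begin{rmk}
With $\tau=h^2$, information travels on the lattice at speed at most $J/h$. For $\eps\ll h$ this is far below the speed of light, so the error bound holds although the numerical domain of dependence is much smaller than the light cone. For $\eps=1$ and $\tau=h$, Theorem \ref{main} gives quantum walks of arbitrary order $N$ on curved space.
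\end{rmk}

\begin{rmk}
The integrals in \eqref{shift} and \eqref{V} may be replaced by a quadrature rule of order $N$. This changes the phases by $O(h^{N+1})$, so charge conservation and the error bound persist.
\end{rmk}

\subsection{Optimal cost and failure of the classical splitting}
A \emph{local method of reach $K\ge1$} consists of a mesh size $h\in(0,1]$ and a map from $\Psi_0|_{h\mathbb Z^d}$ to an approximation of $\Psi(T)$ in $L^2(\R^d)$, whose value at $x$ depends only on the samples within distance $Kh$ of $x$. The map may be nonlinear, and it may depend arbitrarily on $\eps$ and on the coefficients of the equation. Any computation made of $K$ nearest-neighbour sweeps has reach $O(K)$. For an integer $m\ge2$, let $K_m(\eps,\delta)$ be the infimum of the reaches of the local methods whose $L^2$ error is at most $\delta$ whenever $\|\Psi_0\|_{H^m}\le1$.

\begin{theorem}\label{cost}
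Assume $(A)$ and $\lambda_1=\lambda_2=0$, and fix $T>0$, $m\ge2$ and $\eta>0$. There are $C,c,\delta_0>0$ such that, for all $0<\eps\le1$ and $0<\delta\le\delta_0$,
\begin{equation}\label{upper}
K_m(\eps,\delta)\le C\,\delta^{-\eta}\,\delta^{-1/m}\min\{\delta^{-1/m},\eps^{-1}\}.
\end{equation}
This is attained by a method of Theorem \ref{main} followed by local polynomial interpolation, and the total number of stages obeys the same bound. For the free equation in flat space,
\begin{equation}\label{lower}
K_m(\eps,\delta)\ge c\,\delta^{-1/m}\min\{\delta^{-1/m},\eps^{-1}\}.
\end{equation}
\end{theorem}

The last result shows that the free Dirac flow, which is the building block in \cite{BCY}, cannot play that role in the Pauli regime.

\begin{theorem}\label{nogo}
Let space be flat, let $V=W=0$ and $\lambda_1=\lambda_2=0$, and let $A=(A_1,0,\dots,0)$, where $A_1\ge1$ satisfies $(A)$ and is independent of $t$, $x_1$ and $\eps$. Let $\Psi_0=\pi^{-d/4}e^{-|x|^2/2}(1,0,0,0)^T$ and $T>0$. There are $c,\eps_0>0$ with the following property. Suppose that
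\[
\widetilde\Psi=B_Ke^{-ib_K\mathcal T^\eps/\eps^2}B_{K-1}\cdots B_1e^{-ib_1\mathcal T^\eps/\eps^2}B_0\Psi_0,
\]
where the $b_k$ are arbitrary real numbers and the $B_k$ are arbitrary unitary matrix functions of $(x_2,\dots,x_d)$. Then
\[
\|\Psi(T)-\widetilde\Psi\|_{L^2}\ge c-K\eps\qquad\text{for }\eps\le\eps_0 .
\]
\end{theorem}

The potential flows $e^{ib\alpha_1A_1/\eps}$ are among the allowed $B_k$. The theorem therefore covers every splitting into the free flow and the potential flow, of any order, with variable or negative steps, and with real coefficients that may depend on $\eps$.

\section{Proof of Theorems \ref{main} and \ref{reg}}

We need three lemmas. The first is where the upper bound in \eqref{cfl} is essential.

\begin{lemma}\label{sig}
For $a,b\in\mathcal A$ with $a\ne0$, and $r,s,s'\in[0,1]$,
\begin{equation}\label{osc}
|X^a(r)-X^a(s)|\,|\dot X^b(s')|\le1 .
\end{equation}
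Moreover, $|S^w_{s,1}(X)|\le1$ for every word $w$.
\end{lemma}

\begin{proof}
We have $|X^a(r)-X^a(s)|\le\rho:=\min\{\kappa,\kappa/\omega\}$ and $|\dot X^b|\le\max\{1,\kappa\}$. By \eqref{cfl}, either $\kappa\le1$ or $\tau\le h^2$. Hence $\rho\kappa=\min\{\kappa^2,\tau/h^2\}\le1$. Since $\rho\le\kappa$, also $\rho\le1$. This proves \eqref{osc}, and the bound on $S^w$ for $|w|\le1$.

For longer words we use induction and the identity
\begin{equation}\label{dS}
\p_rS^{aw}_{r,t}=-\dot X^a(r)S^w_{r,t}.
\end{equation}
If the first letter is $0$, then $S^{0w}_{s,1}=\int_s^1S^w_{r,1}\,dr$. If it is $a\ne0$, integration by parts gives
\[
S^{abw}_{s,1}=\int_s^1\dot X^a(r)S^{bw}_{r,1}\,dr=\int_s^1\big(X^a(r)-X^a(s)\big)\dot X^b(r)S^w_{r,1}\,dr .
\]
In both cases the modulus is at most $1$.
\end{proof}

To solve the order conditions, we work in the algebra of real polynomials in noncommuting variables $\zeta_a$, $a\in\mathcal A$, modulo terms of degree greater than $N$. Let $\mathfrak g=\mathfrak g_1\oplus\dots\oplus\mathfrak g_N$ be the Lie algebra generated by the $\zeta_a$, graded by degree, and let $\mathbb G$ be the group $\exp\mathfrak g$. The signature of a piecewise $C^1$ path $Y$ is
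\[
S(Y)=\sum_{k=0}^N\ \sum_{a_1,\dots,a_k}S^{a_1\dots a_k}(Y)\,\zeta_{a_1}\cdots\zeta_{a_k}.
\]
We use three classical facts (\cite{Chen}, \cite[Ch.~7]{FV}): $S(Y)\in\mathbb G$; the signature of a concatenation is the product of the signatures; and a segment with increment $v$ has signature $\exp\sum_av^a\zeta_a$. It follows that $S(\hat X)=g_{l_1}(c_1)\cdots g_{l_J}(c_J)$, where
\[
g_0(c)=\exp(c\,\zeta_0),\qquad g_l(c)=\exp(\cos c\;\zeta_{l'}+\sin c\;\zeta_{l''})\quad(l\ge1).
\]

\begin{lemma}\label{chow}
There are $J$ and $l_1,\dots,l_J$, depending only on $N$ and $L$, such that every $g\in\mathbb G$ with coefficients of modulus at most $1$ can be written as $g_{l_1}(c_1)\cdots g_{l_J}(c_J)$, with $|c_k|\le1$ whenever $l_k=0$.
\end{lemma}

\begin{proof}
Call a product of factors $g_l(c)$ \emph{admissible} if $|c|\le1$ in each factor with $l=0$, and call its sequence of indices its \emph{pattern}. Admissible products with a given pattern form a bounded set. Since $g_0(c)^{-1}=g_0(-c)$ and $g_l(c)^{-1}=g_l(c+\pi)$ for $l\ge1$, the inverse of an admissible product is admissible, with the reversed pattern. We write $O_k$ for terms of degree at least $k$.

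\textbf{Step 1} (Brackets). We claim that for each $\Lambda=[\dots[\zeta_{a_1},\zeta_{a_2}],\dots,\zeta_{a_k}]$ and each $\lambda\in[-1,1]$ there is an admissible product
\[
q_\Lambda(\lambda)=1+\lambda\Lambda+O_{k+1},
\]
whose pattern does not depend on $\lambda$. For $k=1$, put $\psi=\arccos(\lambda/2)$ and take
\[
q_{\zeta_0}=g_0(\lambda),\qquad q_{\zeta_{l'}}=g_l(\psi)g_l(-\psi),\qquad q_{\zeta_{l''}}=g_l(\tfrac\pi2+\psi)g_l(\tfrac\pi2-\psi).
\]
For the induction step, let $p=q_\Lambda(\lambda)$ and $q=q_{\zeta_a}(1)$. Then
\[
pqp^{-1}q^{-1}=1+(pq-qp)p^{-1}q^{-1}=1+\lambda[\Lambda,\zeta_a]+O_{k+2},
\]
which proves the claim.

\textbf{Step 2} (Elimination by degree). For each $k$, fix a basis of $\mathfrak g_k$ consisting of such brackets. Put $\gamma_1=g$. Suppose that $\gamma_k=1+O_k$ belongs to a bounded subset of $\mathbb G$ that depends only on $N$, $L$ and $k$. Its part of degree $k$ equals that of $\log\gamma_k$, so it lies in $\mathfrak g_k$. Write it as $\sum_\Lambda y_\Lambda\Lambda$ in the chosen basis. Then $|y_\Lambda|\le n_k$ for a positive integer $n_k$ that does not depend on $g$. The product
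\[
Q_k=\prod_\Lambda q_\Lambda(y_\Lambda/n_k)^{n_k}=1+\sum_\Lambda y_\Lambda\Lambda+O_{k+1}
\]
is admissible and has a fixed pattern. Therefore $\gamma_{k+1}=Q_k^{-1}\gamma_k=1+O_{k+1}$ again lies in a fixed bounded subset of $\mathbb G$. Finally $\gamma_{N+1}=1$, so $g=Q_1\cdots Q_N$.
\end{proof}

This proof is a finite algorithm, and its input $S(X)$ consists of elementary functions of $\omega$ and $\kappa$.

The stages \eqref{S} and \eqref{V} also act on functions on $\R^d$, and they commute with restriction to the lattice. Let $\Phi_n$ denote one step of \eqref{scheme} from time $t_n$, in either setting, and put $\eta^n=\Psi(t_{n+1})-\Phi_n(\Psi(t_n))$.

\begin{lemma}\label{local}
Let $N\ge1$, and assume $(A)$, $(B)$ and \eqref{cfl}. Consider a method with a fixed number $J$ of stages and $|c_k|\le1$ whenever $l_k=0$. Then all stage values in $\Phi_n(\Psi(t_n))$ are uniformly bounded in $H^{N+4}$. For $t_{n+1}\le T$,
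\[
\|\eta^n\|_{H^2}\lesssim h^{N+1}+\sum_{|w|\le N}h^{|w|}\Big(\frac\tau h\Big)^{n_0(w)}\big|S^w(X)-S^w(\hat X)\big|,
\]
where $n_0(w)$ is the number of letters $0$ in $w$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (A common control system). For $z=(t,u)$ define the vector fields
\begin{gather*}
Y_0(z)=\frac\tau h\Big(1,\,-i\big(V(t)+W(t)\beta+F(u)\big)u\Big),\\
Y_{l'}(z)=\big(0,-iG_l(t)u\big),\qquad Y_{l''}(z)=\big(0,\beta G_l(t)u\big).
\end{gather*}
Note that $\tau/h\le1$. Let $u(s)=e^{i\omega s\beta}\Psi(t_n+s\tau)$ and $z(s)=(t_n+s\tau,u(s))$. We have $F(e^{-i\omega s\beta}u)=F(u)$ and
\[
e^{i\omega s\beta}G_le^{-i\omega s\beta}=(\cos2\omega s+i\beta\sin2\omega s)G_l .
\]
So \eqref{dirac} becomes
\begin{equation}\label{control}
\dot z=h\sum_{a\in\mathcal A}\dot X^aY_a(z),\qquad z(0)=(t_n,\Psi(t_n)).
\end{equation}
By $(B)$ and the equation, $u\in C(H^{N+4})\cap C^1(H^{N+3})$, and $u$ is uniformly bounded in $H^{N+4}$.

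Replace $X$ by $\hat X$ in \eqref{control}. By \eqref{S} and \eqref{V}, the stages of \eqref{scheme}, run continuously one after another, give a solution $\hat z=(\hat t,\hat u)$ on $[0,J]$. Thus
\[
\eta^n=e^{-i\omega\beta}\big(u(1)-\hat u(J)\big).
\]
A partial stage of type \eqref{S} consists of translations and multiplications by functions with uniformly bounded derivatives. A partial stage of type \eqref{V} maps bounded subsets of the algebra $H^{N+4}$ to bounded subsets. Hence $\hat u$ is uniformly bounded and continuous in $H^{N+4}$, and it is piecewise $C^1$ in $H^{N+3}$.

\textbf{Step 2} (Expansion in iterated integrals). Define $f_\emptyset(t,u)=u$ and $f_{aw}=Df_w\cdot Y_a$, where $D$ is the real Fr\'echet derivative in $(t,u)$. By induction, $f_w$ is $(\tau/h)^{n_0(w)}$ times a polynomial without constant term in the derivatives of $u$ and $\bar u$ of order at most $|w|$. Its coefficients have bounded derivatives of all orders. Since $H^2$ is an algebra, $f_w$ is a $C^1$ map from $\R\times H^{|w|+2}$ to $H^2$, and
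\begin{equation}\label{fw}
\|f_w(z)\|_{H^2}\lesssim(\tau/h)^{n_0(w)}\le1\qquad(|w|\le N+2)
\end{equation}
along both trajectories. For $|w|\le N+1$, the chain rule gives
\begin{equation}\label{chain}
\frac d{dr}f_w(z(r))=h\sum_a\dot X^a(r)f_{aw}(z(r)).
\end{equation}
Differentiate $\sum_{|w|\le N}h^{|w|}S^w_{r,1}(X)f_w(z(r))$ in $r$. By \eqref{dS} and \eqref{chain}, the sum telescopes. Integrating over $[0,1]$ yields the Chen--Fliess formula
\begin{equation}\label{CF}
\begin{gathered}
u(1)=\sum_{|w|\le N}h^{|w|}S^w(X)f_w(z(0))+h^{N+1}\sum_{|w|=N}\sum_aR_{a,w},\\
R_{a,w}=\int_0^1\dot X^a(r)\,S^w_{r,1}(X)\,f_{aw}(z(r))\,dr .
\end{gathered}
\end{equation}
The same formula holds for $\hat u(J)$, with $\hat X$, $\hat z$ and the interval $[0,J]$. Its remainders are bounded in $H^2$, because the velocity of $\hat X$ is at most $1$ and $J$ is fixed.

\textbf{Step 3} (The oscillatory remainder). Lemma \ref{sig} and \eqref{fw} bound $R_{0,w}$. For $a\ne0$, the factor $\dot X^a$ has size $\kappa$, which is unbounded as $\eps\to0$. Write $w=bw'$ and integrate by parts. Since $X^a(0)=0$ and $S^w_{1,1}=0$, there are no boundary terms, and
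\[
R_{a,w}=\int_0^1X^a(r)\Big(\dot X^b(r)S^{w'}_{r,1}f_{aw}(z(r))-hS^w_{r,1}\sum_{b'}\dot X^{b'}(r)f_{b'aw}(z(r))\Big)dr .
\]
Each velocity is now multiplied by $X^a$. By Lemma \ref{sig} and \eqref{fw}, $\|R_{a,w}\|_{H^2}\lesssim1$. Subtracting the two expansions \eqref{CF} and using \eqref{fw} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{sig}, we may apply Lemma \ref{chow} to $g=S(X)$. This solves \eqref{order}. Lemma \ref{local} and \eqref{sample} then give $\|\eta^n\|_h\le C_1h^{N+1}$.

Let $v_k$ and $u_k$ be the stage values started from $\Psi(t_n)$ and from $\Psi^n$. By Lemma \ref{local}, $|v_k(x)|\le R$ for a uniform constant $R$. The stages \eqref{S} are linear isometries for $\|\cdot\|_h$. For the stages \eqref{V}, with $|b|\le\tau$ and $|u|,|v|\le R+1$, we have pointwise
\[
|\mathcal Vu-\mathcal Vv|\le|u-v|+\big\|e^{-ibF(u)}-e^{-ibF(v)}\big\|\,|v|\le(1+C_2\tau)|u-v| .
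\]
Take $h_0$ so small that $(1+C_2\tau)^J\le2$, and suppose that
\begin{equation}\label{boot}
\|\mathbf e^n\|_h\le\tfrac12h^{d/2}.
\end{equation}
On the lattice, $\max|u|\le h^{-d/2}\|u\|_h$. Induction on $k$ therefore gives
\[
\|u_k-v_k\|_h\le(1+C_2\tau)^k\|\mathbf e^n\|_h\le h^{d/2},\qquad \max|u_k|\le R+1 .
\]
Consequently $\|\mathbf e^{n+1}\|_h\le e^{C_2J\tau}\|\mathbf e^n\|_h+C_1h^{N+1}$. Since $\mathbf e^0=0$, as long as \eqref{boot} has held at all earlier steps we obtain
\[
\|\mathbf e^n\|_h\le C_1Te^{C_2JT}\frac{h^{N+1}}\tau\le2C_1Te^{C_2JT}h^{N-1}.
\]
As $N-1>d/2$, the right side is at most $\frac12h^{d/2}$ once $h_0$ is small enough. This closes the induction on $n$. In the linear case $C_2=0$, and \eqref{boot} is not needed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
For fixed $\eps$, \eqref{dirac} is a semilinear symmetric hyperbolic system. It has a unique local solution in $C(H^m)$, which continues as long as its $H^m$ norm stays bounded \cite[Ch.~16]{Taylor}. So it suffices to prove the a priori bound.

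The principal symbol of $\D^2$ is $|E\xi|^2I_4$. By $(A)$ and elliptic regularity, $\|u\|_{H^m}$ is equivalent to $\sum_{k=0}^m\|\D(t)^ku\|_{L^2}$, uniformly in $t$ and $\eps$. Since $\D^k\beta=(-1)^k\beta\D^k$, the function $y_k=\D^k\Psi$ satisfies
\begin{gather*}
i\p_ty_k=\Big(\frac{(-1)^k}{\eps^2}\beta+\frac1\eps\D\Big)y_k+r_k,\\
r_k=i\big(\p_t(\D^k)\big)\Psi+\D^k\big((V+W\beta+F(\Psi))\Psi\big).
\end{gather*}
The operator acting on $y_k$ generates a unitary propagator on $L^2$. The term $r_k$ contains no negative power of $\eps$, and $\p_t(\D^k)$ has order at most $k$. Duhamel's formula gives
\[
\|\Psi(t)\|_{H^m}\lesssim\|\Psi_0\|_{H^m}+\int_0^t\big(1+(|\lambda_1|+|\lambda_2|)\|\Psi\|_{H^m}^2\big)\|\Psi\|_{H^m}\,ds .
\]
A continuity argument proves the first claim. Gronwall's inequality proves the second, for which $H^m$ need not be an algebra.
\end{proof}

\section{Proof of Theorems \ref{cost} and \ref{nogo}}

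Put $\langle\xi\rangle=(1+\eps^2|\xi|^2)^{1/2}$. The free flow $e^{-it\mathcal T^\eps/\eps^2}$ has the symbol
\begin{equation}\label{symbol}
e^{-it\Omega}\Pi_++e^{it\Omega}\Pi_-,\qquad\Omega=\frac{\langle\xi\rangle}{\eps^2},\qquad\Pi_\pm=\frac12\Big(I_4\pm\frac{\beta+\eps\alpha\cdot\xi}{\langle\xi\rangle}\Big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{cost}]
\textbf{Step 1} (Upper bound). Take $N\ge\max\{3,m\}$ and put $\theta=(N-1)/(N+4)$. For $h\le\min\{1,T\}$, choose $\tau$ between $\frac12h\max\{h,\eps\}$ and $h\max\{h,\eps\}$ so that $n=T/\tau$ is an integer. Theorems \ref{main} and \ref{reg} and linearity give
\[
\|\mathbf e^n\|_h\lesssim h^{N-1}\|\Psi_0\|_{H^{N+4}}.
\]
Theorem \ref{reg}, inequality \eqref{sample} and charge conservation give
\[
\|\mathbf e^n\|_h\lesssim\|\Psi_0\|_{L^2}+h^2\|\Psi_0\|_{H^2}.
\]
Let $\|\Psi_0\|_{H^m}\le1$. Apply the first bound to the frequencies $|\xi|\le\nu:=h^{-\theta}$ of $\Psi_0$, and the second to the remaining ones. Since $h\nu\le1$,
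\[
\|\mathbf e^n\|_h\lesssim h^{N-1}\nu^{N+4-m}+\nu^{-m}+h^2\nu^{2-m}\lesssim h^{\theta m}.
\]

Let $I_h$ denote tensor-product Lagrange interpolation on each cell from $m^d$ neighbouring nodes. Scaling and the Bramble--Hilbert lemma give $\|I_hv\|_{L^2}\lesssim\|v\|_h$ and $\|u-I_hu\|_{L^2}\lesssim h^m\|u\|_{H^m}$. Hence $\|\Psi(T)-I_h\Psi^n\|_{L^2}\lesssim h^{\theta m}$. This is at most $\delta$ if $h$ is a small constant multiple of $\delta^{1/(\theta m)}$. The reach and the number of stages are at most
\[
JT/\tau+m\sqrt d\lesssim h^{-1}\min\{h^{-1},\eps^{-1}\}.
\]
Choosing $N$ so large that $\frac2m(\theta^{-1}-1)\le\eta$ proves \eqref{upper}.

\textbf{Step 2} (The mesh must be fine). Consider any local method of accuracy $\delta$ for the free equation, and let $\mathbf u=(1,0,0,0)^T$. For a small constant $c_1>0$, the data
\[
\pm c_1h^m\sin(\pi x_1/h)e^{-|x|^2/2}\mathbf u
\]
lie in the unit ball of $H^m$ and vanish on the lattice. They therefore produce the same output. The two exact solutions are opposite and have $L^2$ norm $\gtrsim h^m$. Hence
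\begin{equation}\label{mesh}
h\lesssim\delta^{1/m}.
\end{equation}

\textbf{Step 3} (Transport of a wave packet). Fix $\varphi\in C_c^\infty(\{|x|<1\})$ with $\|\varphi\|_{L^2}=1$. For $\nu\ge1$ put
\[
g=e^{i\nu x_1}\nu^{d/4}\varphi(\sqrt\nu\,x)\mathbf u,\qquad\xi^0=\nu\bn_1,\qquad v=\frac\nu{\langle\xi^0\rangle}\ge\frac{\min\{\nu,\eps^{-1}\}}{\sqrt2}.
\]
We have $\p_1\Omega=\xi_1/\langle\xi\rangle$, $\eps|\xi|\le\langle\xi\rangle$ and $|\langle\xi\rangle-\langle\xi^0\rangle|\le\eps|\xi-\xi^0|$. It follows that
\[
|\p_1\Omega(\xi)-v|\le\frac{2v|\xi-\xi^0|}\nu,\qquad\|\p_1\Pi_\pm(\xi)\|\le\frac\eps{\langle\xi\rangle}\le\frac{1+|\xi-\xi^0|}\nu .
\]
The solution with datum $g$ is $g_++g_-$ at time $T$, where $\hat g_\pm=e^{\mp iT\Omega}\Pi_\pm\hat g$. Since $\||\xi-\xi^0|\hat g\|_{L^2}\lesssim\nu^{1/2}$, Plancherel's theorem gives
\begin{align*}
\|(x_1\mp Tv)g_\pm\|_{L^2}&\le T\|(\p_1\Omega-v)\hat g\|_{L^2}+\|(\p_1\Pi_\pm)\hat g\|_{L^2}+\|x_1g\|_{L^2}\\
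&\lesssim(1+Tv)\nu^{-1/2}.
\end{align*}
On the ball $|x|\le Tv/2$ we have $|x_1\mp Tv|\ge Tv/2$, and $v\ge1/\sqrt2$. So there is $\nu_0$, independent of $\eps$, such that
\begin{equation}\label{escape}
\|g_++g_-\|_{L^2(|x|>Tv/2)}\ge\tfrac12\qquad\text{for }\nu\ge\nu_0 .
\end{equation}

\textbf{Step 4} (The reach must be long). For a small constant $c_2>0$, the data $\pm c_2\nu^{-m}g$ lie in the unit ball of $H^m$. Choose $\nu$ by $c_2\nu^{-m}=4\delta$. If $Kh+\nu^{-1/2}\le Tv/2$, the two outputs agree on $|x|>Tv/2$. By \eqref{escape}, one of the two errors is then at least $2\delta$, a contradiction. For small $\delta$ we conclude that
\[
Kh\ge Tv/4\gtrsim\min\{\delta^{-1/m},\eps^{-1}\}.
\]
Together with \eqref{mesh}, this proves \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Let $u_{\rm e}$ and $u_{\rm o}$ denote the even and odd parts of a function $u$ with respect to $x_1$. All norms are $L^2$ norms or operator norms.

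\textbf{Step 1} (The splitting stays almost even). The functions $\Omega$ and $\langle\xi\rangle$ are even in $\xi_1$. So replacing $\xi_1$ by $-\xi_1$ changes the symbol \eqref{symbol} by at most $2\eps|\xi_1|$ in norm, whatever $t$ and $\xi_2,\dots,\xi_d$ are. After a Fourier transform in $x_1$, the factors $B_k$ are unitary and independent of $\xi_1$. The whole product therefore changes by at most $2K\eps|\xi_1|$. Since $\Psi_0$ is even,
\begin{equation}\label{odd}
\|\widetilde\Psi_{\rm o}\|\le K\eps\|\p_1\Psi_0\|\le K\eps .
\end{equation}

\textbf{Step 2} (The solution drifts). Let $H=\eps^{-2}\beta+\eps^{-1}\D$, and write $\langle Q\rangle_t=(\Psi(t),Q\Psi(t))$. The solution stays in the Schwartz class. Let $Z=x_1+\frac{i\eps}2\beta\alpha_1$, which is the Foldy--Wouthuysen position operator to first order \cite{Thaller}. We have
\[
i[H,x_1]=\eps^{-1}\alpha_1,\qquad[\beta,\beta\alpha_1]=2\alpha_1,\qquad[\D,\beta\alpha_1]=-2\beta P_1,
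\]
and therefore $i[H,Z]=\beta P_1$. Hence
\begin{equation}\label{Z}
\p_t(Z\Psi)=-iHZ\Psi+\beta P_1\Psi,\qquad\frac d{dt}\langle Z\rangle_t=\langle\beta P_1\rangle_t .
\end{equation}
As $H$ commutes with $\p_1$, we have $\|P_1\Psi(t)\|\lesssim1$ and $\langle P_1\rangle_t=-\langle A_1\rangle_t\le-1$. The first identity in \eqref{Z} then gives $\|x_1\Psi(T)\|\lesssim1$.

Both $\langle\beta+\eps\D\rangle_t$ and $\|\D\Psi(t)\|$ are conserved, the latter because $\D^2$ commutes with $H$. Since $\beta\Psi_0=\Psi_0$,
\[
\|(I_4-\beta)\Psi(t)\|^2=2\langle I_4-\beta\rangle_t\le4\eps\|\D\Psi_0\| .
\]
So $\langle\beta P_1\rangle_t\le-1+C\sqrt\eps$, and the second identity in \eqref{Z} gives $\langle x_1\rangle_T\le-T+C\sqrt\eps$. On the other hand,
\[
|\langle x_1\rangle_T|=2\big|{\rm Re}\,\big(x_1\Psi_{\rm e}(T),\Psi_{\rm o}(T)\big)\big|\le2\|x_1\Psi(T)\|\,\|\Psi_{\rm o}(T)\| .
\]
Thus $\|\Psi_{\rm o}(T)\|\ge c>0$ for $\eps\le\eps_0$. Comparison with \eqref{odd} completes the proof.
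\end{proof}

\section{An explicit example}

The number of stages produced by Lemma \ref{chow} grows rapidly with $N$. At the lowest level a short formula is available. Let $d=1$, let space be flat, and let $\tau=h^2$, so that $L=1$ and $\kappa=\sqrt\omega$. Define angles $\psi$ and $\vartheta$ by
\[
2\cos\psi=\frac{\sin\omega}{\sqrt\omega},\qquad\sin\vartheta=\frac14\Big(1-\frac{\sin2\omega}{2\omega}\Big)-\frac12\sin2\psi .
\]
Both right sides lie in $[-1,1]$ for every $\omega>0$. With $\mathcal S(c)=\mathcal S_1(t_n,c)$, consider
\begin{equation}\label{seven}
\Psi^{n+1}=e^{-i\omega\beta}\,\mathcal V(t_n,\tau)\,\mathcal S(\pi+\vartheta)\mathcal S(\pi)\mathcal S(\vartheta)\mathcal S(0)\,\mathcal S(\omega+\psi)\mathcal S(\omega-\psi)\Psi^n .
\end{equation}

\begin{theorem}
Under $(A)$ and $(B)$ with $N=2$, the method \eqref{seven} satisfies $\|\mathbf e^n\|_h\lesssim h=\sqrt\tau$ for $n\le T/\tau$ and $h\le h_0$, uniformly in $0<\eps\le1$.
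\end{theorem}

\begin{proof}
The arc $X^{1'}+iX^{1''}$ has increment $e^{i\omega}\sin\omega/\sqrt\omega$ and signed area
\[
\frac12\big(S^{1'1''}-S^{1''1'}\big)=\frac\omega2\int_0^1(1-r)\sin2\omega r\,dr=\frac14\Big(1-\frac{\sin2\omega}{2\omega}\Big).
\]
The first two sides of the polygon have increment $2e^{i\omega}\cos\psi$ and signed area $\frac12\sin2\psi$. The next four form a closed rhombus of signed area $\sin\vartheta$. So the increments and the areas agree. Since $S^{ab}+S^{ba}=S^aS^b$, the conditions \eqref{order} hold for all words of length one, and for all words of length two without the letter $0$.

In Lemma \ref{local}, each remaining word contributes $O(h^2\cdot\tau/h)=O(h^3)$. Hence $\|\eta^n\|_h\lesssim h^3$. The stability argument in the proof of Theorem \ref{main} applies, because $h^3/\tau=h=o(h^{1/2})$.
\end{proof}

Thus six shifts per step give the uniform order that \cite{BCY} established for the Strang splitting at general step sizes, now in the Pauli regime and with no Fourier transform.

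\section{Conclusion}

Explicit, local, charge-conserving and gauge-covariant splitting methods solve the Dirac equation \eqref{dirac} to any order, uniformly in the speed of light. This holds with a magnetic potential of Pauli strength, a variable metric and a cubic nonlinearity, and it includes the scaling \eqref{weak} as a special case. For the linear equation the exponent of the cost is optimal among local methods. Splittings built on the free Dirac flow cannot converge uniformly in the Pauli regime. The results are theoretical, and no numerical tests are reported. The number of stages in Theorem \ref{main} has not been optimized, so short solutions of \eqref{order} at high level would be needed for practical use. The coupling to a dynamical Maxwell field is not treated.

\end{document}
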